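\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{para}{}[section]

\newcommand{\too}{\longrightarrow}
\newcommand{\ratto}{\dashrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Chow}{\mathfrak{Chow}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\head}[1]{\medbreak\noindent{\bfseries #1.}\ }

\begin{document}

\title[Chow motives and stable birational equivalence]
{Chow motives and stable birational equivalence of geometrically rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
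We prove that two geometrically rational surfaces with rational points and
$K^{2}\geq 4$ over a field of characteristic zero, for instance two quartic
del Pezzo surfaces, are stably birational if and only if their integral Chow
motives are isomorphic up to Tate twists of motives of \'etale algebras. A version
for surfaces without rational points yields infinitely many such surfaces which
are stably birational but pairwise not birational. The bound on~$K^{2}$ is sharp:
the criterion fails for two cubic surfaces over~$\C(t)$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let~$k$ be a field of characteristic zero with algebraic closure~$\bar{k}$ and
absolute Galois group~$G_{k}$. By a \emph{surface} we mean a smooth projective
geometrically rational $k$-surface~$S$. The group
$N_{S}:=\Pic (\bar{k}\times_{k}S)$ is a $G_{k}$-lattice, and we denote by~$T_{S}$
the $k$-torus with character group~$N_{S}$. If~$S$ has a point over a field
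$F\supseteq k$, then the group~$\A_{0}(S_{F})$ of classes of $0$-cycles of degree
zero is a subgroup of~$\HH^{1}(F,T_{S})$, see~\ref{Torsors}.

\smallbreak

We consider the problem of deciding when two surfaces~$S$ and~$S'$ are
\emph{stably birational}, that is, when $S\times\P^{n}$ and $S'\times\P^{n}$ are
birational for some~$n$. A surface with $K_{S}^{2}\geq 5$ is rational as soon as it
has a rational point. Hence two such surfaces are stably birational exactly when
each has a point over the function field of the other. The first nontrivial case
is $K_{S}^{2}=4$, which includes quartic del Pezzo surfaces and Ch\^atelet surfaces.
We show that in this case the motive is a complete invariant.

\head{Theorem A}
{\it
Let~$S$ and~$S'$ be surfaces with $k$-rational points and with
$K_{S}^{2},K_{S'}^{2}\geq 4$. The following assertions are equivalent.
\begin{itemize}
\item[(i)]
The surfaces~$S$ and~$S'$ are stably birational.

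\smallbreak
\item[(ii)]
There are \'etale $k$-algebras~$E$ and~$E'$ and an isomorphism
$$
S\oplus (\Spec E)(1)\,\simeq\, S'\oplus (\Spec E')(1)
$$
in the category~$\Chow (k)$ of Chow motives with integral coefficients.

\smallbreak
\item[(iii)]
There are quasi-trivial tori~$Q,Q'$ and an isomorphism
$T_{S}\times Q\simeq T_{S'}\times Q'$, such that the induced bijection
$\HH^{1}(F,T_{S})\simeq\HH^{1}(F,T_{S'})$ maps~$\A_{0}(S_{F})$
onto~$\A_{0}(S'_{F})$ for $F=k(S)$ and for $F=k(S')$.
\end{itemize}
}

\medbreak

The birational classification of surfaces is due to Manin and
Iskovskikh~\cite{Ma,Is}; see also Shramov and Trepalin~\cite{ShT} for degree~$4$.
Beauville, Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer~\cite{BCTSSD} discovered
that the stable classification is strictly coarser. Recently Tschinkel and
Zhang~\cite{TZ} determined the stably rational quartic del Pezzo surfaces, which
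is the case $S'=\P^{2}$ of the problem. Both papers use the rationality of
universal torsors, and so do we. Our additional step is to let an isomorphism of
motives compare, over~$k(S\times S')$, a universal torsor of~$S_{k(S')}$ with a
universal torsor of~$S'_{k(S)}$. The equivalence of~(ii) and~(iii) holds without
any bound on~$K^{2}$, see Theorem~\ref{MotiveThm}. Its proof uses Gille's Rost
nilpotence theorem~\cite{Gi10} and his method~\cite{Gi15} of lifting maps to and
from permutation lattices to morphisms of motives.

\smallbreak

Rational points are not needed if one works with correspondences. We call
$f\in\CH^{2}(S\times S')$ a \emph{$\CH_{0}$-equivalence} if
$f_{\ast}:\CH_{0}(S_{F})\to\CH_{0}(S'_{F})$ is bijective and preserves degrees for
all fields $F\supseteq k$. We call a map of $G_{k}$-lattices $N'\to N$
\emph{simple} if it is a component of an isomorphism $N'\oplus P'\simeq N\oplus P$
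with permutation lattices~$P$ and~$P'$.

\head{Theorem B}
{\it
Let~$S$ and~$S'$ be surfaces with $K_{S}^{2},K_{S'}^{2}\geq 4$.
\begin{itemize}
\item[(i)]
They are stably birational if and only if there is a $\CH_{0}$-equivalence~$f$
for which $f^{\ast}:N_{S'}\to N_{S}$ is simple.

\smallbreak
\item[(ii)]
There is a $\CH_{0}$-equivalence between them if and only if~$S'$ is stably
birational to $S\times R$ for a direct factor~$R$ of a quasi-trivial torus.
\end{itemize}
}

\medbreak

\noindent
We do not know whether the torus~$R$ in~(ii) can always be omitted.
In~\ref{Pointless} we deduce from Theorem~B that over~$\C(s,t)$ there are infinitely
many surfaces without rational points which are stably birational to each other,
but pairwise not birational.

\smallbreak

The bound on~$K^{2}$ in both theorems cannot be lowered.

\head{Theorem C}
{\it
Let $k=\C(t)$. The smooth cubic surfaces
$$
X:\; tw^{2}x=x^{3}+ty^{3}+t^{2}z^{3}\qquad\mbox{and}\qquad
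X':\; tw^{2}x=x^{3}+y^{3}+z^{3}
$$
have $k$-rational points and satisfy~{\rm (ii)} and~{\rm (iii)} of Theorem~A. They
become birational over a quadratic and isomorphic over a cubic extension of~$k$.
They are not stably birational over~$k$.
}

\medbreak

\noindent
In higher dimension, Fiammengo and L\"uders~\cite{FL} have found rationally
connected varieties with rational points whose stable irrationality is invisible
to~$\CH_{0}$. Theorem~C exhibits a similar failure for a pair of surfaces. Neither
of them is stably rational, and the theorem leaves open whether every surface with
a rational point and stably permutation Picard lattice is stably rational.

\section{Preliminaries and notations}

\begin{para}
{\it Conventions.}
The letter~$F$ always denotes a field containing~$k$. For a $k$-variety~$Y$ we write
$Y_{F}:=F\times_{k}Y$ and $\bar{Y}:=Y_{\bar{k}}$. We regard the generic
point~$\eta_{S}$ of a surface~$S$ as a rational point of~$S_{k(S)}$. Since~$\bar{S}$
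is rational, the formation of~$N_{S}$ and~$T_{S}$ commutes with field extensions.
We use freely that~$\CH_{0}$ and~$\Br$ are stable birational invariants of smooth
projective varieties, and that a birational morphism between such varieties is
surjective on rational points.
\end{para}

\begin{para}\label{Lattices}
{\it Lattices.}
A $G_{k}$-lattice is a \emph{permutation lattice} if it has a basis permuted
by~$G_{k}$, and \emph{invertible} if it is a direct summand of such a lattice. It is
\emph{stably permutation} if its sum with some permutation lattice is a
permutation lattice. A torus is \emph{quasi-trivial} if its character group is a
permutation lattice.

We call a map of $G_{k}$-lattices \emph{negligible} if it factors through a
permutation lattice. These maps form an ideal. A \emph{weak equivalence} is a map
which has a two-sided inverse modulo negligible maps. A map $u:N'\to N$ induces a
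homomorphism $u^{\vee}:T\to T'$ between the tori with character groups~$N$
and~$N'$. If~$u$ is negligible, then~$u^{\vee}$ is zero on~$\HH^{1}(F,T)$ by
Hilbert's Theorem~90.

\head{Lemma}
{\it
Let $u:N'\to N$ be a map of lattices on which~$G_{k}$ acts through a finite
quotient~$\Gamma$.
\begin{itemize}
\item[(a)]
If~$u$ is a component of an isomorphism $U:N'\oplus P'\to N\oplus P$, with~$P,P'$
permutation lattices, then the component $N\to N'$ of~$U^{-1}$ is inverse to~$u$
modulo negligible maps. The sum of a simple and a negligible map is simple.

\item[(b)]
If~$u$ is a weak equivalence, then it is a component of an isomorphism
$N'\oplus I\simeq N\oplus P$, where~$P$ is a permutation and~$I$ an invertible
$\Gamma$-lattice.

\item[(c)]
If~$\Gamma$ is $\Z/6$ or $(\Z/2)^{2}$, then every weak equivalence is simple.

\item[(d)]
The quotient of~$\End_{G_{k}}(N)$ by the negligible maps is a finite ring.
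\end{itemize}
}

\begin{proof}
(a) The first claim follows by multiplying out $U^{-1}U$ and $UU^{-1}$. Let
$\alpha:N'\to P_{1}$ and $\beta:P_{1}\to N$ be maps with~$P_{1}$ a permutation
lattice. Compose $U\oplus 1_{P_{1}}$ with the elementary automorphisms given
by~$\alpha$ on the source and by~$\beta$ on the target. The resulting isomorphism
has the component $u+\beta\alpha$.

(b) Write $vu+\beta\alpha=1_{N'}$, where~$v$ is inverse to~$u$ modulo negligible
maps, and $\alpha:N'\to P$, $\beta:P\to N'$ with~$P$ a permutation lattice.
Replacing~$P$ by its invariants under the kernel of $G_{k}\to\Gamma$, we may assume
that it is a permutation $\Gamma$-lattice. The map $j=(u,\alpha):N'\to N\oplus P$
has the retraction $r=(v,\beta)$, and we set $I=\ker r$. All four components of the
projector $1-jr$ onto~$I$ are negligible. Hence~$1_{I}$ is negligible, which means
that~$I$ is invertible.

(c) For these groups every invertible lattice is stably permutation,
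see~\cite[Thm.\ 3.3]{EM} for~$\Z/6$ and~\cite[\S 1]{CTS77} for~$(\Z/2)^{2}$. Now
apply~(b).

(d) Multiplication by~$|\Gamma|$ on~$N$ factors through $\Z[\Gamma]\otimes N$, which
is a free $\Z[\Gamma]$-module.
\end{proof}
\end{para}

\begin{para}\label{Corr}
{\it Correspondences.}
A correspondence $f\in\CH^{2}(S\times S')$ induces maps
$$
f_{\ast}:\CH_{0}(S_{F})\too\CH_{0}(S'_{F})\qquad\mbox{and}\qquad
f^{\ast}:N_{S'}\too N_{S}\, .
$$
The class~$f_{\ast}\eta_{S}$ is the restriction of~$f$ to~$S'_{k(S)}$, and every
element of~$\CH_{0}(S'_{k(S)})$ arises in this way. We identify a rational map with
the closure of its graph.

\head{Lemma}
{\it
If $f_{\ast}\eta_{S}=0$, then $f_{\ast}=0$ over every field~$F$, and~$f^{\ast}$ is
negligible. If~$f$ is a $\CH_{0}$-equivalence, then there is a correspondence~$g$
with $g_{\ast}=f_{\ast}^{-1}$ over every~$F$, and~$f^{\ast}$ is a weak equivalence.
}

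\begin{proof}
In the first case~$f$ is supported on $D\times S'$ for a curve $D\subset S$. Since
$0$-cycles can be moved off~$D$ we get $f_{\ast}=0$. The map~$f^{\ast}$ factors
through the permutation lattice~$\CH_{1}(\bar{D})$.

In the second case choose~$g$ with $g_{\ast}\eta_{S'}=f_{\ast}^{-1}\eta_{S'}$. Then
$f\circ g-1$ kills~$\eta_{S'}$, and so $f_{\ast}g_{\ast}=1$ over every field. Hence
also $g_{\ast}f_{\ast}=1$. By the first part $g^{\ast}f^{\ast}-1$ and
$f^{\ast}g^{\ast}-1$ are negligible.
\end{proof}

\noindent
Thus the $\CH_{0}$-equivalences represent the degree preserving isomorphisms of
birational motives in the sense of Kahn and Sujatha~\cite{KS}.
\end{para}

\begin{para}\label{Torsors}
{\it Universal torsors.}
Assume that $S(F)\neq\emptyset$. By~\cite[\S 2]{CTS87} there is for every
$F$-torus~$R$ with character group~$\hat{R}$ an exact sequence
\begin{equation}\label{TypeEq}
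0\too\HH^{1}(F,R)\too\HH^{1}_{\rm et}(S_{F},R)\xrightarrow{\rm type}
\Hom_{G_{F}}(\hat{R},N_{S})\too 0\, .
\end{equation}
A $T_{S}$-torsor~$\mathcal{T}$ whose type is the identity is called
\emph{universal}. Evaluation defines a homomorphism
$\CH_{0}(S_{F})\to\HH^{1}(F,T_{S})$, $z\mapsto\mathcal{T}(z)$,
see~\cite[Prop.\ 12]{CTS77}. Its restriction
$$
\Phi_{S}\, :\;\A_{0}(S_{F})\,\too\,\HH^{1}(F,T_{S})
$$
does not depend on~$\mathcal{T}$. It is injective by results of Bloch,
Colliot-Th\'el\`ene and Sansuc~\cite{Bl,CTS81,CT83}.

If $z\in\CH_{0}(S_{F})$ has degree one, then up to isomorphism there is a unique
universal torsor~$\mathcal{T}_{z}$ with $\mathcal{T}_{z}(z)=0$. Its fibre over a
point~$x$, defined over any extension of~$F$, has the class $\Phi_{S}(x-z)$.

\head{Lemma}
{\it
Let~$S$ and~$S'$ have $F$-rational points, and let $f\in\CH^{2}(S\times S')$. Then
$\Phi_{S'}(f_{\ast}z)=(f^{\ast})^{\vee}\Phi_{S}(z)$ for all $z\in\A_{0}(S_{F})$.
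}

\begin{proof}
The class~$f$ is represented by a finite correspondence, see the proof
of~\cite[Prop.\ 2.1.4]{Vo}. A torus is an \'etale sheaf with transfers, and so
$\HH^{1}_{\rm et}(-,T_{S'})$ is a presheaf with
transfers~\cite[Lem.\ 6.21]{MVW}. Evaluation on a $0$-cycle is the transfer along
this cycle. Let~$\mathcal{T}$ and~$\mathcal{T}'$ be universal torsors over~$S_{F}$
and~$S'_{F}$. The transfer $f^{\ast}\mathcal{T}'$ then satisfies
$(f^{\ast}\mathcal{T}')(z)=\mathcal{T}'(f_{\ast}z)$. Its type is
$f^{\ast}:N_{S'}\to N_{S}$, because transfers commute with characters and give the
usual action on Picard groups. By~(\ref{TypeEq}) the torsors $f^{\ast}\mathcal{T}'$
and $(f^{\ast})^{\vee}\mathcal{T}$ differ by an element of~$\HH^{1}(F,T_{S'})$.
Therefore they agree on cycles of degree zero.
\end{proof}
\end{para}

\begin{para}\label{DegreeFour}
{\it Surfaces with $K^{2}\geq 4$.}
A minimal surface is a del Pezzo surface or a relatively minimal conic bundle over
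a conic, with $8-K^{2}$ degenerate geometric fibres in the latter
case~\cite{Is}. We need the following theorems, which hold over every field of
characteristic zero.
\begin{itemize}
\item[(1)]
A surface with $K^{2}\geq 5$ and a rational point is rational. A quartic del Pezzo
surface with a rational point is unirational. See~\cite{Ma,Is}.

\item[(2)]
A del Pezzo surface of degree~$\geq 4$ with a $0$-cycle of degree one has a
rational point (Coray~\cite{Co}).

\item[(3)]
On a conic bundle over~$\P^{1}$ with at most five degenerate geometric fibres,
every $0$-cycle of degree one is rationally equivalent to a rational point
(Colliot-Th\'el\`ene and Coray~\cite{CTC}).

\item[(4)]
A universal torsor with a rational point is rational if the surface is a
relatively minimal conic bundle over~$\P^{1}$ with four degenerate geometric
fibres (\cite{CTSSD} and~\cite[Thm.\ 1]{CTSk}), or a quartic del Pezzo surface
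(Tschinkel and Zhang~\cite[Thm.\ 1.1]{TZ}).
\end{itemize}

\head{Lemma}
{\it
Let $K_{S}^{2}\geq 4$, and let $z\in\CH_{0}(S_{F})$ have degree one. Then
$S(F)\neq\emptyset$, and~$\mathcal{T}_{z}$ is stably rational over~$F$.
}

\begin{proof}
Let $p:S_{F}\to S_{0}$ be a birational morphism onto a minimal $F$-surface. Then
$K_{S_{0}}^{2}\geq 4$. We claim that $z_{0}=p_{\ast}z$ is the class of a rational
point. If~$S_{0}$ is a conic bundle, then its base has a $0$-cycle of degree one and
so is~$\P^{1}$, and~(3) applies. Otherwise~$S_{0}$ has a rational point by~(2). In
degree~$\geq 5$ the claim now follows from~(1). In degree~$4$ there is by~(1) a
rational point outside the lines. Its blow-up is a cubic surface with a line,
hence a conic bundle with five degenerate fibres, and~(3) applies again.

In particular $S(F)\neq\emptyset$, and~$\mathcal{T}_{z_{0}}$ has a rational point.
If $K_{S_{0}}^{2}=4$, then~$\mathcal{T}_{z_{0}}$ is rational by~(4). If
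$K_{S_{0}}^{2}\geq 5$, then~$S_{0}$ is rational and~$N_{S_{0}}$ is stably
permutation. Thus~$\mathcal{T}_{z_{0}}$ is birational to $S_{0}\times T_{S_{0}}$,
which is stably rational.

Finally, $N_{S}$ is the sum of~$p^{\ast}N_{S_{0}}$ and a permutation
$G_{F}$-lattice. Hence~$\mathcal{T}_{z}$ is a torsor
over~$p^{\ast}\mathcal{T}_{z_{0}}$ under a quasi-trivial torus, and so it is stably
birational to~$\mathcal{T}_{z_{0}}$.
\end{proof}
\end{para}

\section{Maps between Picard lattices and morphisms in the category of Chow motives}

\noindent
In this section~$S$ and~$S'$ are surfaces with $k$-rational points~$o$ and~$o'$.
There is no condition on~$K^{2}$.

\begin{para}\label{Middle}
{\it The middle part of the motive.}
We use covariant motives, and denote a variety and its motive by the same letter.
The projectors $S\times o$ and $o\times S$ give a decomposition
$S\simeq\Z\oplus m(S)\oplus\Z(2)$ in~$\Chow (k)$. Over~$\bar{k}$ the motive~$m(S)$ is
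a sum of copies of~$\Z(1)$.

For a motive~$M$ we set $N(M):=\Hom_{\bar{k}}(\bar{M},\Z(1))$. Then
$N(S)=N(m(S))=N_{S}$, and $N(f)=f^{\ast}$ for a correspondence~$f$. The lattices
$N((\Spec E)(1))$, for~$E$ an \'etale $k$-algebra, are exactly the permutation
lattices. We need the following two results of Gille.
\begin{itemize}
\item[(1)]
Let each of~$M$ and~$M'$ be of the form $m(S)$ or $(\Spec E)(1)$, and at least one
of them of the second form. Then
$\Hom_{k}(M,M')\to\Hom_{G_{k}}(N(M'),N(M))$ is bijective.

\item[(2)]
An endomorphism of~$S$ in~$\Chow (k)$ which vanishes over~$\bar{k}$ is nilpotent.
\end{itemize}
The first is~\cite[2.6, 3.1 and 3.2]{Gi15}. It comes down to the unimodularity of
the intersection form and to the equality $\Pic S_{l}=N_{S}^{G_{l}}$ for finite
extensions~$l/k$, which holds since~$S$ has a rational point. The second is the main
theorem of~\cite{Gi10}.

It follows from~(1) that every negligible map $N_{S'}\to N_{S}$ is induced by a
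correspondence.
\end{para}

\begin{para}\label{Realization}
{\bfseries Proposition.}
{\it
A map of $G_{k}$-lattices $u:N_{S'}\to N_{S}$ is equal to~$f^{\ast}$ for some
$f\in\CH^{2}(S\times S')$ if and only if
$u^{\vee}\Phi_{S}(\eta_{S}-o)\in\Phi_{S'}\big(\A_{0}(S'_{k(S)})\big)$.
}

\begin{proof}
The condition is necessary by the lemma in~\ref{Torsors}. Conversely, choose~$f$
such that~$f_{\ast}\eta_{S}$ has degree zero and
$\Phi_{S'}(f_{\ast}\eta_{S})=u^{\vee}\Phi_{S}(\eta_{S}-o)$. Then~$f_{\ast}o$ has
degree zero as well. Set $w=u-f^{\ast}$ and
$c=\Phi_{S'}(f_{\ast}o)\in\HH^{1}(k,T_{S'})$. The same lemma gives
$$
w^{\vee}\Phi_{S}(\eta_{S}-o)\, =\,
\Phi_{S'}(f_{\ast}\eta_{S})-\Phi_{S'}(f_{\ast}\eta_{S}-f_{\ast}o)\, =\, c_{k(S)}\, .
$$
Hence the $T_{S'}$-torsor $w^{\vee}\mathcal{T}_{o}-c$ over~$S$, which has type~$w$,
has a rational section. For each $\chi\in N_{S'}$ this section induces a rational
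section of a line bundle of class~$w(\chi)$ on~$\bar{S}$. Taking divisors we get a
$G_{k}$-linear lift $N_{S'}\to\Div\bar{S}$ of~$w$. Its image lies in the span of
finitely many orbits of prime divisors, and so~$w$ is negligible. By~\ref{Middle}
the map~$w$, and with it~$u$, is induced by a correspondence.
\end{proof}

\noindent
The use of a generically trivial torsor in this proof is close to an argument of
Colliot-Th\'el\`ene in the appendix of~\cite{Gi15}.
\end{para}

\begin{para}\label{MotiveThm}
{\bfseries Theorem.}
{\it
For surfaces~$S$ and~$S'$ with $k$-rational points the following assertions are
equivalent.
\begin{itemize}
\item[(a)]
We have $S\oplus (\Spec E)(1)\simeq S'\oplus (\Spec E')(1)$ in~$\Chow (k)$ for some
\'etale $k$-algebras~$E$ and~$E'$.

\item[(b)]
There is a $\CH_{0}$-equivalence $f\in\CH^{2}(S\times S')$ such that~$f^{\ast}$ is
simple.

\item[(c)]
There is a simple map $u:N_{S'}\to N_{S}$ such that
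$u^{\vee}\Phi_{S}(\A_{0}(S_{F}))=\Phi_{S'}(\A_{0}(S'_{F}))$ for $F=k(S)$ and for
$F=k(S')$.
\end{itemize}
}

\begin{proof}
(a)$\Rightarrow$(b). Let $f:S\to S'$ be the component of an isomorphism as in~(a).
Applying~$N(-)$ shows that~$f^{\ast}$ is simple. The motives $(\Spec E)(1)$ and
$(\Spec E')(1)$ have trivial~$\CH_{0}$ over every field, and so~$f_{\ast}$ is
bijective over every field. It multiplies degrees by~$\pm 1$, hence~$f$ or~$-f$ is
a $\CH_{0}$-equivalence.

(b)$\Rightarrow$(c). Take $u=f^{\ast}$ and use the lemma in~\ref{Torsors}.

(c)$\Rightarrow$(a). Let $U:N_{S'}\oplus P'\to N_{S}\oplus P$ be an isomorphism with
component~$u$, where~$P$ and~$P'$ are the permutation lattices of the \'etale
algebras~$E$ and~$E'$. Let $v:N_{S}\to N_{S'}$ be the component of~$U^{-1}$. By
part~(a) of the lemma in~\ref{Lattices}, the maps~$u^{\vee}$ and~$v^{\vee}$ are
inverse to each other on~$\HH^{1}(F,-)$. Proposition~\ref{Realization} therefore
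shows that both~$u$ and~$v$ are induced by correspondences.

Set $M=m(S)\oplus (\Spec E)(1)$ and $M'=m(S')\oplus (\Spec E')(1)$.
By~\ref{Middle}~(1) the other components of~$U$ and~$U^{-1}$ are induced by
morphisms as well. We obtain $\Psi:M\to M'$ and $\Psi':M'\to M$ with $N(\Psi)=U$ and
$N(\Psi')=U^{-1}$. Then $N(\Psi'\Psi-1)=0$. By~\ref{Middle}~(1) the only component
of $\Psi'\Psi-1$ which can be nonzero is an endomorphism of~$m(S)$. It vanishes
over~$\bar{k}$, and so is nilpotent by~\ref{Middle}~(2). Thus~$\Psi'\Psi$ is
invertible, and by symmetry so is~$\Psi\Psi'$. Hence $M\simeq M'$, and adding
$\Z\oplus\Z(2)$ gives~(a).
\end{proof}

\head{Remark}
The same proof with $P=P'=0$ classifies the motives themselves. We have
$S\simeq S'$ in~$\Chow (k)$ if and only if~(c) holds for an isomorphism~$u$.
\end{para}

\section{Stably birational surfaces}

\begin{para}\label{Necessary}
{\it From birational maps to correspondences.}
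The following holds for all surfaces~$S$ and~$S'$.

\head{Proposition}
{\it
Assume that~$S'$ is stably birational to $S\times R$, where~$R$ is a direct factor
of a quasi-trivial torus. Then there is a $\CH_{0}$-equivalence
$f\in\CH^{2}(S\times S')$. If~$R$ is trivial, it can be chosen such that~$f^{\ast}$
is simple.
}

\begin{proof}
Let $R\times R_{1}$ be quasi-trivial, and let~$R^{c}$ and~$R_{1}^{c}$ be smooth
projective compactifications. The composite of the projections
$$
S\times R^{c}\times R_{1}^{c}\,\too\, S\times R^{c}\,\too\, S
$$
is bijective on~$\CH_{0}$ over every field, and the first projection has a section.
Hence the second one is also bijective on~$\CH_{0}$ over every field.

Choose a smooth projective variety~$Z$ with birational morphisms onto
$S\times R^{c}\times\P^{m}$ and $S'\times\P^{n}$. The induced morphisms $p:Z\to S$
and $p':Z\to S'$ are bijective on~$\CH_{0}$ over every field. Since the $k$-points
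of $R\times\P^{m}$ are dense, $p$ has a rational section $s:S\ratto Z$. Let~$f$ be
the rational map $p'\circ s$. As $p_{\ast}s_{\ast}=1$, we have
$f_{\ast}=p'_{\ast}p_{\ast}^{-1}$, and so~$f$ is a $\CH_{0}$-equivalence.

Let now~$R$ be trivial. Then
$\Pic\bar{Z}=p^{\ast}N_{S}\oplus P=p'^{\ast}N_{S'}\oplus P'$, where each of the
permutation lattices~$P$ and~$P'$ is spanned by a hyperplane class and by
exceptional divisors. Thus $p'^{\ast}=p^{\ast}u+\alpha$ with~$u$ simple and
$\alpha:N_{S'}\to P$. The section~$s$ is defined outside a finite set. Therefore
$f^{\ast}=s^{\ast}p'^{\ast}=u+s^{\ast}\alpha$, which is simple by part~(a) of the
lemma in~\ref{Lattices}.
\end{proof}
\end{para}

\begin{para}\label{Sufficient}
{\it From correspondences to birational maps.}
We come to the main step.

\head{Theorem}
{\it
Let $K_{S}^{2},K_{S'}^{2}\geq 4$, and let $f\in\CH^{2}(S\times S')$ be a
$\CH_{0}$-equivalence. Assume that~$f^{\ast}$ is a component of an isomorphism
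$N_{S'}\oplus I\simeq N_{S}\oplus P$, with~$P$ a permutation and~$I$ an invertible
lattice. Then~$S'$ is stably birational to $S\times R$, where~$R$ is the torus with
character group~$I$.
}

\begin{proof}
Let~$g$ be a correspondence with $g_{\ast}=f_{\ast}^{-1}$, see~\ref{Corr}. Over the
field $\Omega=k(S\times S')$ the two surfaces have the rational points
$x=\eta_{S}$ and $y=\eta_{S'}$. Consider the classes
$$
a=\Phi_{S'}(y-f_{\ast}x)\in\HH^{1}(\Omega,T_{S'})\qquad\mbox{and}\qquad
b=\Phi_{S}(x-g_{\ast}y)\in\HH^{1}(\Omega,T_{S})\, ,
$$
and let~$A$ and~$B$ be torsors over~$\Omega$ which represent them.

The cycle~$f_{\ast}x$ has degree one and is defined over~$k(S)$. By~\ref{Torsors},
$A$ is the generic fibre of the universal torsor
$\mathcal{T}_{f_{\ast}x}\to S'_{k(S)}$. The lemma in~\ref{DegreeFour} shows
that the function field~$\Omega(A)$ is stably rational over~$k(S)$. In the same
way~$\Omega(B)$ is stably rational over~$k(S')$.

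By the lemma in~\ref{Torsors} we have
$$
(f^{\ast})^{\vee}b\, =\,\Phi_{S'}(f_{\ast}x-f_{\ast}g_{\ast}y)\, =\,
\Phi_{S'}(f_{\ast}x-y)\, =\, -a\, .
$$
Let~$Q$ be the torus with character group~$P$. The given isomorphism of lattices
induces an isomorphism $T_{S}\times Q\simeq T_{S'}\times R$, whose component
$T_{S}\to T_{S'}$ is~$(f^{\ast})^{\vee}$. Since $\HH^{1}(\Omega,R)=0$, it maps the
class~$(b,0)$ to~$(-a,0)$. Torsors of class~$a$ and~$-a$ are isomorphic as
varieties, and so
$$
B\times Q\,\simeq\, A\times R
$$
as $\Omega$-varieties. The function field of the left hand side is stably rational
over~$k(S')$, because~$Q$ is rational. The function field of the right hand side is
stably rational over~$k(S\times R)$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Both parts of Theorem~B follow from this theorem and the proposition
in~\ref{Necessary}. For~(i) we can take for~$I$ a permutation lattice, so that~$R$
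is rational. For~(ii) a suitable lattice~$I$ exists by the lemma in~\ref{Corr} and
part~(b) of the lemma in~\ref{Lattices}.

Assertions~(ii) and~(iii) of Theorem~A are assertions~(a) and~(c) of
Theorem~\ref{MotiveThm}, and~(i) is equivalent to~(b) by Theorem~B.
\end{proof}
\end{para}

\begin{para}\label{Odd}
{\it Rational maps of odd degree.}
The next lemma is a convenient source of $\CH_{0}$-equivalences.

\head{Lemma}
{\it
Let $K_{S}^{2},K_{S'}^{2}\geq 4$, and let $\varphi:S\ratto S'$ and $\psi:S'\ratto S$
be dominant rational maps of odd degree. Then~$\varphi$ is a $\CH_{0}$-equivalence.
}

\begin{proof}
Considering $\psi\varphi$ and~$\varphi\psi$, it suffices to show that a dominant map
$\theta:S\ratto S$ of odd degree~$m$ is a $\CH_{0}$-equivalence.

We check first that $J=\A_{0}(S_{k(S)})$ is killed by a power of~$2$. Let~$S_{0}$ be
a minimal model of~$S_{k(S)}$. It has a rational point. Let~$p$ be an odd prime, and
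let~$L$ be a finite extension of~$k(S)$, of degree prime to~$p$, such that~$G_{L}$
acts on~$N_{S_{0}}$ through a $p$-group. If~$S_{0}$ is a quartic del Pezzo surface,
then one of its $16$~lines is defined over~$L$. If~$S_{0}$ is a conic bundle, then no
element of~$G_{L}$ exchanges the two components of a fibre, and one component of
each degenerate fibre can be contracted over~$L$. In all cases~$S_{0}$ is rational
over~$L$ by~\ref{DegreeFour}~(1). Hence~$J$ is killed by $[L:k(S)]$, and the claim
follows.

By~\ref{Corr} the group $\Lambda=\CH_{0}(S_{k(S)})=\Z\cdot 1\oplus J$ is a quotient
of the ring $\CH^{2}(S\times S)$, and it acts on all groups~$\CH_{0}(S_{F})$. The
subgroup~$J$ is an ideal. In~$\Lambda$ the transpose of~$\theta$ satisfies
$\theta\theta^{t}=m$, and $\theta^{t}=m+j$ with $j\in J$. As~$J$ is uniquely
divisible by~$m$, the element $\sigma=1+j/m$ satisfies $\theta\sigma=1$.

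Then $e=1-\sigma\theta$ is an idempotent in~$J$. In a finite ring one-sided inverses
are two-sided, and so~$e^{\ast}$ is negligible by part~(d) of the lemma
in~\ref{Lattices}. Since~$\Phi_{S}$ is injective, the lemma in~\ref{Torsors} shows
that $eJ=0$. Therefore $e=e^{2}=0$, and~$\theta$ is invertible in~$\Lambda$.
\end{proof}
\end{para}

\begin{para}\label{Pointless}
{\it Surfaces without rational points.}
Let $k=\C(s,t)$. For a complex number $\beta\neq\pm 2$ let~$C_{\beta}$ be the complex
elliptic curve $v^{2}=\xi^{4}+\beta\xi^{2}+1$ with origin~$(0,1)$. Let~$S_{\beta}$ be
the Ch\^atelet surface
$$
y^{2}-tz^{2}\, =\, s\,(x^{4}+\beta sx^{2}+s^{2})
$$
over~$k$. It is a relatively minimal conic bundle over the $x$-line with four
degenerate geometric fibres, and its Picard lattice is split by
$k(\sqrt{s},\sqrt{t})$.

\head{Theorem}
{\it
The surface~$S_{\beta}$ has no rational point. If there is an isogeny
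$C_{\beta}\to C_{\gamma}$ of odd degree which maps $(0,-1)$ to~$(0,-1)$,
then~$S_{\beta}$ and~$S_{\gamma}$ are stably birational. If~$C_{\beta}$
and~$C_{\gamma}$ are not isomorphic, then~$S_{\beta}$ and~$S_{\gamma}$ are not
birational.
}

\begin{proof}
If~$S_{\beta}$ had a point over $\C((s))((t))$, then such points would be Zariski
dense. Let~$\nu$ be the valuation of this field with value group~$\Z^{2}$.
Modulo~$2\Z^{2}$, a nonzero value of the left hand side of the equation has
valuation~$0$ or~$\nu(t)$, whereas the right hand side has valuation~$\nu(s)$. Hence
$S_{\beta}(k)=\emptyset$.

On~$C_{\beta}$ the involutions $(\xi,v)\mapsto(-\xi,v)$ and $(\xi,v)\mapsto(\xi,-v)$
are $P\mapsto -P$ and $P\mapsto (0,-1)-P$. An isogeny as in the theorem commutes
with both. It therefore has the form $(\xi,v)\mapsto (h(\xi),r(\xi)v)$, with an odd
rational function~$h$ of odd degree and an even rational function~$r$. Put
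$\xi=x/\sqrt{s}$. Then
$$
(x,y,z)\,\longmapsto\,\big(\sqrt{s}\,h(\xi),\; r(\xi)y,\; r(\xi)z\big)
$$
is a dominant map $S_{\beta}\ratto S_{\gamma}$ of odd degree, defined over~$k$. The
point~$(0,-1)$ has order two, so the dual isogeny also preserves it and gives such a
map in the other direction. By~\ref{Odd} we obtain a $\CH_{0}$-equivalence~$f$. The
map~$f^{\ast}$ is simple by~\ref{Corr} and part~(c) of the lemma in~\ref{Lattices},
and Theorem~B applies.

For the last assertion we attach to a conic bundle with four degenerate geometric
fibres the double cover of its base, over~$\bar{k}$, which is branched at the
corresponding four points. For~$S_{\beta}$ this curve is~$C_{\beta}$. By
Iskovskikh~\cite[Thms.\ 2.5 and 2.6]{Is}, a birational map between relatively
minimal conic bundles with $K^{2}=4$ is a composite of isomorphisms of conic
bundles, of elementary transformations, and of exchanges of two conic fibrations
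on a quartic del Pezzo surface. The first two do not change the attached curve. In
the third case the two fibrations present the surface over~$\bar{k}$ as a double
cover of $\P^{1}\times\P^{1}$, branched along a smooth curve of bidegree~$(2,2)$.
This is the attached curve for both fibrations.
\end{proof}

\noindent
Every complex elliptic curve with a point of order two is isomorphic to a pair
$(C_{\beta},(0,-1))$. The quotients of a curve without complex multiplication by
cyclic subgroups of order $3^{n}$, $n\geq 0$, are pairwise not isomorphic. They give
infinitely many birational classes of surfaces without rational points in one
stable birational class.
\end{para}

\begin{para}\label{CubicMotive}
{\it Two cubic surfaces: the motives.}
Let $k=\C(t)$, and let~$X$ and~$X'$ be the surfaces of Theorem~C. Both contain the
point $o=(1:0:0:0)$, in the coordinates $(w:x:y:z)$. Let~$\omega$ be a primitive
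cube root of unity. Both surfaces have the automorphism
$\tau:(w:x:y:z)\mapsto (w:x:\omega y:\omega^{2}z)$. Over $k(\vartheta)$, where
$\vartheta^{3}=t$, there is the isomorphism
$$
\varphi:X\,\too\, X'\, ,\qquad
(w:x:y:z)\,\longmapsto\, (w:x:\vartheta y:\vartheta^{2}z)\, .
$$
It commutes with~$\tau$, and its conjugates are $\varphi$, $\tau\varphi$
and~$\tau^{2}\varphi$.

\head{Lemma}
{\it
The surfaces~$X$ and~$X'$ are rational over~$k(\sqrt{t})$. For every field~$F$ the
groups $\A_{0}(X_{F})$ and $\A_{0}(X'_{F})$ are killed by~$2$, and~$\tau$ acts
trivially on them.
}

\begin{proof}
Over $k(\sqrt{t})$ the surface~$X'$ is the base change of the complex cubic surface
$X_{0}:w^{2}x-x^{3}=y^{3}+z^{3}$, and so is rational. Over the same field~$X$ is a
twist of~$X_{0}$ by the group~$\langle\tau\rangle$. Any two complex binary cubic
forms without multiple roots are equivalent. Hence~$X_{0}$ contains a line~$\ell$ of
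the form $(y,z)=\mu(w,x)$ with $\mu\in{\rm GL}_{2}(\C)$. The matrix
${\rm diag}(\omega,\omega^{2})$ and its square have no eigenvalue~$1$, and so the
lines $\ell$, $\tau\ell$, $\tau^{2}\ell$ are pairwise disjoint. Their union descends
to~$X$ over~$k(\sqrt{t})$. Contracting it gives a surface with $K^{2}=6$ and a
rational point, which is rational. The assertion on the exponent follows by
restriction and corestriction.

For $i=0,1$ the involution
$\sigma_{i}:(w:x:y:z)\mapsto (w:x:\omega^{i}z:\omega^{-i}y)$ preserves~$X'$. It is a
reflection of~$\P^{3}$ with centre $p_{i}=(0:0:\omega^{i}:-1)\in X'(k)$. The line
through~$p_{i}$ and the generic point~$\eta$ cuts out on~$X'$ the cycle
$\eta+\sigma_{i}\eta+p_{i}$. Thus the class of $\eta+\sigma_{i}\eta$ comes
from~$\CH_{0}(X')$, and by the lemma in~\ref{Corr} the involution~$\sigma_{i}$ acts
on~$\A_{0}(X'_{F})$ as~$-1$. Therefore $\tau=\sigma_{1}\sigma_{0}$ acts trivially on
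this group. Using~$\varphi$ and corestriction we get $3(\tau-1)=0$
on~$\A_{0}(X_{F})$. As this group is killed by~$2$, the action of~$\tau$ on it is
trivial too.
\end{proof}

The correspondence $h=(1+\tau+\tau^{2})\circ\varphi$ is defined over~$k$. Its
composites with its transpose, in either order, are equal to $3(1+\tau+\tau^{2})$
as cycles. By the lemma they act on~$\A_{0}$ as multiplication by~$9$, that is, as
the identity. Hence $h_{\ast}:\A_{0}(X_{F})\to\A_{0}(X'_{F})$ is bijective for
all~$F$. The correspondence
$$
f\, =\, h+X\times (o-h_{\ast}o)
$$
agrees with~$h$ on~$\A_{0}$ and maps~$o$ to~$o$. It is therefore a
$\CH_{0}$-equivalence. Both Picard lattices are split by the cyclic
extension~$k(\sqrt[6]{t})$, and so~$f^{\ast}$ is simple by~\ref{Corr} and part~(c) of
the lemma in~\ref{Lattices}. Theorem~\ref{MotiveThm} shows that~$X$ and~$X'$
satisfy~(ii) and~(iii) of Theorem~A.
\end{para}

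\begin{para}\label{CubicPoints}
{\it Two cubic surfaces: the rational points.}
It remains to prove that~$X$ and~$X'$ are not stably birational. Consider the
following property of a smooth projective $F$-variety~$Y$: every element of~$\Br Y$
is constant on~$Y(F)$. It is a stable birational invariant, since birational
morphisms and the projections $Y\times\P^{n}\to Y$ are bijective on Brauer groups
and surjective on rational points. We show that over a suitable field~$X$ has this
property and~$X'$ does not.

\smallbreak

The function $\lambda=(y+z)/x$ defines the conic fibration $X'\to\P^{1}$ which is
residual to the line $x=y+z=0$. Its fibres over the affine line are the conics
$$
4tw^{2}\, =\, (\lambda^{3}+4)\,x^{2}+3\lambda\,(y-z)^{2}\, .
$$
Let $e_{1},e_{2},e_{3}\in\C$ be the roots of $\lambda^{3}+4$. The fibres over
$0,e_{1},e_{2},e_{3}$ are pairs of lines with splitting field~$k(\sqrt{t})$. The
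fibre over~$\infty$ consists of two $k$-lines through~$o$, and all other fibres are
smooth. The description of the Brauer group of a conic
bundle~\cite[Sect.\ 11.3]{CTSko} shows that for every field~$F$ the
group~$\Br X'_{F}$ is generated by~$\Br F$ and the three quaternion algebras
$$
b_{i}\, =\, (t,\,1-e_{i}/\lambda)\, ,\qquad i=1,2,3\, .
$$
These vanish at~$o$.

\smallbreak

Let~$C$ be the complex curve $x^{3}+y^{3}+z^{3}=0$. Let $F=\C(C)((t))$, with $t$-adic
valuation~$\nu$. The generic point of~$C$ gives a point $P\in X'(F)$ in the plane
$w=0$. The field~$\C(C)$ is obtained from~$\C(\lambda)$ by adjoining a square root
of $\lambda(\lambda^{3}+4)$, and so $1-e_{1}/\lambda$ is not a square in it. Hence
$b_{1}(P)\neq 0=b_{1}(o)$, and~$X'_{F}$ does not have the property.

\smallbreak

Now let $q=(w:x:y:z)\in X(F)$. The nonzero terms among $x^{3}$, $ty^{3}$
and~$t^{2}z^{3}$ have different valuations modulo~$3$. In particular $x=0$ implies
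$q=o$. Let $x\neq 0$. If~$x^{3}$ had the smallest valuation of the three terms, then
the equation of~$X$ would give $1+2\nu(w)=2\nu(x)$, which is impossible. Therefore
$\nu(\vartheta y+\vartheta^{2}z)<\nu(x)$, that is, $\lambda$ has negative valuation
at the point $\varphi(q)\in X'(F(\vartheta))$. At this point each $1-e_{i}/\lambda$
is a square, and so all~$b_{i}$ vanish there.

Let $b\in\Br X_{F}$. We have just shown that $b(q)-b(o)$ vanishes
over~$F(\vartheta)$, and so it is killed by~$3$. It is also killed by~$2$, since
$2(q-o)=0$ in~$\CH_{0}(X_{F})$ by the lemma in~\ref{CubicMotive}. Hence
$b(q)=b(o)$, and~$X_{F}$ has the property. This finishes the proof of Theorem~C.

\head{Remark}
Contracting the line $x=y+z=0$ on~$X'$ gives a quartic del Pezzo surface. Thus the
motive of~$X$ agrees, up to Tate twists of motives of \'etale algebras, with the
motive of a surface with $K^{2}=4$. Nevertheless~$X$ is not stably birational to any
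surface with $K^{2}\geq 4$. Indeed, by~\ref{Necessary}, Theorem~\ref{MotiveThm} and
Theorem~A such a surface would be stably birational to~$X'$.
\end{para}

\end{document}
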